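\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\n}{\lie{n}}
\newcommand{\m}{\lie{m}}
\newcommand{\gl}{\lie{gl}}
\newcommand{\Span}[1]{\langle #1\rangle}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Ricci-flat metrics from the Jordan blocks of a generic element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

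\begin{abstract}
We construct left-invariant Ricci-flat pseudo-Riemannian metrics on nilpotent Lie groups from the Jordan form of the adjoint action of a generic element. The construction applies in any dimension when this element has abelian centralizer; this covers all filiform Lie algebras and all nilradicals of Borel subalgebras.

Refining it, we prove that every nilpotent Lie algebra of dimension up to $10$ admits a Ricci-flat metric.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 17B30, 22E25, 53C50}
\footnotetext{\emph{Keywords}: Ricci-flat metric, nilpotent Lie algebra, weight filtration, characteristic sequence.}
\renewcommand{\thefootnote}{\arabic{footnote}}

A nonabelian nilpotent Lie group has no left-invariant Riemannian metric with vanishing Ricci tensor. In indefinite signature there are many such metrics, and it is not known whether every nilpotent Lie group carries one. As usual, we work on the Lie algebra $\g$, and call a nondegenerate symmetric bilinear form a metric.

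Conti, del Barco and Rossi \cite{CDR} proved existence up to dimension $6$, for Lie algebras of dimension $7$ with a nice basis, for two-step Lie algebras attached to graphs, and for several families of parabolic nilradicals. Mizoguchi \cite{Miz} recently reduced two-step Lie algebras attached to quivers to the case of graphs. Xiang and Yan treated almost abelian Lie algebras and filiform Lie algebras of rank two, and Yan and Deng treated Lie algebras with large center; see the introduction of \cite{Conti} for references. To our knowledge, the best results in low dimension are Theorems A and B of Conti \cite{Conti}: a Ricci-flat metric exists on every nilpotent Lie algebra of dimension $\leq7$, and on those of dimension $\leq 9$ which have a nice basis. Conti's proof runs a computer search for gradings and filtrations through the known classifications, so it stops where these do.

Our starting point is a filtration which needs no search. Call $e\in\g\setminus[\g,\g]$ \emph{generic} if every power of $\ad e$ has the largest possible rank. Generic elements form a dense open set, and the sizes of the Jordan blocks of $\ad e$ form the characteristic sequence of Ancochea and Goze \cite{AG}. The nilpotent operator $\ad e$ has a weight filtration \cite[\S1.6]{Del}, which is symmetric about zero and therefore self-dual for suitable metrics. We show that the bracket strictly raises weights. If it raises them by at least two, most of the Ricci-flat equations can be solved by the implicit function theorem, and the others then hold because $e$ can be moved. The obstruction to this is measured by the centralizer of $e$.

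Our first result contains both theorems of \cite{Conti}.
\begin{theoremA}
Every real nilpotent Lie algebra of dimension $\leq 10$ admits a Ricci-flat metric.
\end{theoremA}
The second has no restriction on the dimension.
\begin{theoremB}
Let $e$ be a generic element of a real nilpotent Lie algebra $\g$, and set $C^d=\ker\ad e\cap\im(\ad e)^{d-1}$. If $[C^i,C^j]\subset C^{i+j+1}$ for all $i,j\geq1$, then $\g$ admits a Ricci-flat metric. This happens in particular if
\begin{enumerate}
\item[(i)] the centralizer of $e$ is abelian; or
\item[(ii)] the Jordan blocks of $\ad e$ have sizes $d_1,\dots,d_k,1$, and $d_i+d_j\neq d_l$ for all $l$ and all $i\neq j$.
\end{enumerate}
\end{theoremB}
Up to dimension $10$, Theorem B leaves out only two-step Lie algebras and fourteen Jordan types, which we treat by hand. No classification of nilpotent Lie algebras and no computer calculation is needed. On the other hand, the metrics are generally not explicit, and we do not settle the question in arbitrary dimension.

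Some ingredients are borrowed. Forcing components of the Ricci tensor to vanish by weights is the principle behind \cite{Conti}. It also underlies the work of Hervik \cite{Her}, who shows that every nilpotent Lie algebra has a metric in the null cone, though not necessarily a Ricci-flat one. The description of the Ricci tensor as the derivative of the scalar curvature is taken from \cite{CR}.

\section{Generic elements, weights and the Ricci-flat condition}
In this section we attach a grading to a generic element, and obtain a criterion for the existence of a Ricci-flat metric.

Throughout, $\g$ is a real nilpotent Lie algebra of dimension $n$, with bracket $\mu$ and derived algebra $\g'$. A metric $g$ will usually be specified by its inverse $h\in S^2\g$, also viewed as a map $\g^*\to\g$. We write $a^2=a\otimes a$, $a\odot b=a\otimes b+b\otimes a$, and $A^*$ for the adjoint of an endomorphism $A$. If $\{e_i\}$ and $\{\hat e_i\}$ are bases with $g(e_i,\hat e_j)=\delta_{ij}$, the Ricci tensor is given by
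\begin{equation}\label{ric}
2\ric(x,y)=\frac12\sum_{i,j}g(\mu(e_i,e_j),x)\,g(\mu(\hat e_i,\hat e_j),y)-\sum_i g(\mu(x,e_i),\mu(y,\hat e_i)),
\end{equation}
see e.g. \cite{CR}. The right-hand side defines a tensor $\ric_\mu$ for any skew-symmetric $\mu$. The scalar curvature is $s=-\frac14\sum g(\mu(e_i,e_j),\mu(\hat e_i,\hat e_j))$, and differentiating along a curve of metrics gives
\begin{equation}\label{ds}
\tfrac{d}{dt}s(h_t)=\langle\ric,\dot h_t\rangle .
\end{equation}

Let $\g=\bigoplus\g_k$ be a grading of the vector space $\g$ with $\dim\g_k=\dim\g_{-k}$. It induces a grading of all tensor spaces, in which $\g_k^*$ has weight $-k$. A tensor has \emph{order} $\geq k$ if its components of weight $<k$ vanish. For instance, a bilinear form has order $\geq k$ when it vanishes on $\g_i\times\g_j$ for $i+j>-k$. We call a metric \emph{adapted} if $h$ has order $\geq0$; then so has $g$, and the weight zero part of $h$ is nondegenerate. Since contractions add weights, for an adapted metric we have
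\begin{equation}\label{order}
\mu\text{ has order}\geq k>0\quad\Longrightarrow\quad \ric_\mu\text{ has order}\geq 2k\ \text{ and }\ s=0 .
\end{equation}

Let $e$ be generic and $N=\ad e$. For any $v\in\g$ and small $t$, the element $e+tv$ is generic, so $\ad(e+tv)$ has the same Jordan form as $N$. The conjugacy class of $N$ is a submanifold of $\gl(\g)$, so
\begin{equation}\label{conj}
\ad(e+tv)=\phi_tN\phi_t^{-1}
\end{equation}
for a smooth curve $\phi_t$ in $GL(\g)$ with $\phi_0=1$. Differentiating, we get
\begin{equation}\label{tangent}
\ad v\in[\gl(\g),N]\qquad\text{for all }v\in\g.
\end{equation}
In particular
\begin{equation}\label{conseq}
[\g,\ker N]\subset\im N,\qquad \tr(Q\ad v)=0\ \text{ whenever }[Q,N]=0.
\end{equation}

Complete $N$ to an $\lie{sl}_2$-triple $(N,H,F)$ in $\gl(\g)$, with $[H,N]=2N$, and grade $\g$ by the eigenvalues of $H$. Write $\mu=\sum\mu_j$, with $\mu_j$ of weight $j$. We will use two standard facts on finite-dimensional representations of $\lie{sl}_2$: one has $\ker F\cap\im N=0$, and $N$ maps weight $j$ onto weight $j+2$ for $j\geq-1$. Since $[\gl(\g),N]$ is a graded subspace, it contains every $\mu_j(v,\cdot)$ by \eqref{tangent}.

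\begin{lemma}\label{positive}
For any generic $e$ and any choice of the triple, $\mu$ has order $\geq1$.
\end{lemma}
\begin{proof}
As $N$ is a derivation, it annihilates $\mu$, and hence each $\mu_j$. Therefore $\mu_j=0$ for $j<0$, and $\mu_0$ is $\lie{sl}_2$-invariant. If $Fv=0$, then $\mu_0(v,\cdot)$ lies in $\ker\ad F\cap\im\ad N=0$. Thus the kernel of $v\mapsto\mu_0(v,\cdot)$ is a submodule containing all lowest weight vectors, and $\mu_0=0$.
\end{proof}

From now on we fix a hyperplane $\n\supset\g'$ not containing $e$, and let $e^*$ be the linear form with kernel $\n$ and $e^*(e)=1$. We choose the triple so that it preserves $\n$ and kills $e$. Let $P_k$ be the space of forms of degree $k$ in two variables $\xi,\eta$, with $N$ acting as $\xi\partial_\eta$. Then
\[\n=\bigoplus_{d\geq1}M^d\otimes P_{d-1},\qquad M^d=\n\cap\ker N\cap\g_{d-1},\]
where $m\in M^d$ is identified with $m\otimes\xi^{d-1}$. A homogeneous basis of $M=\bigoplus M^d$ determines a decomposition of $\n$ into \emph{blocks} $m\otimes P_{d-1}$. A block of size $d$ is a Jordan block of $N$, with weights $1-d,3-d,\dots,d-1$.

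The spaces of Theorem B are $C^1=\R e\oplus M$ and $C^d=\bigoplus_{j\geq d}M^j$ for $d\geq 2$. By Lemma~\ref{positive}, $[C^i,C^j]\subset C^{i+j}$. The associated graded Lie algebra is $\R e\oplus M$, with $e$ central and
\[\{m,m'\}=\mu_1(m,m'),\qquad \{M^i,M^j\}\subset M^{i+j}.\]
So the hypothesis of Theorem B says that $M$ is abelian. It turns out that $M$ determines all of $\mu_1$.

\begin{lemma}\label{mu1}
We have $\mu_1(e,\cdot)=0$ and $\mu_1(m\otimes f,m'\otimes f')=\{m,m'\}\otimes\xi ff'$.
\end{lemma}
\begin{proof}
The first claim holds because $N$ has weight two. Since $\mu_1$ has weight one and is annihilated by $N$, there is an equivariant map $T\colon P_1\otimes\g\otimes\g\to\g$ with $T(\xi,\cdot,\cdot)=\mu_1$.

Fix a block $P_a$ with $a\geq1$, and regard $T$ as a map from $P_1\otimes P_a=P_{a+1}\oplus P_{a-1}$ to $\gl(\g)$. The vector $\xi\otimes\eta^a$ is the sum of an element of $NP_{a+1}$ and a nonzero lowest weight vector $p$ of $P_{a-1}$. Since $T(\xi\otimes\eta^a)=\mu_1(\eta^a,\cdot)$ lies in $\im\ad N$, we get $T(p)\in\ker\ad F\cap\im\ad N=0$. Hence $T$ factors through the product $P_1\otimes P_a\to P_{a+1}$. This is trivially true for $a=0$ as well, and by skew-symmetry the same holds in the last argument.

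Now take two blocks $P_a$, $P_b$, and view $T$ as a multilinear function of $1+a+b$ elements of $P_1$. It is symmetric in two sets of arguments which overlap and exhaust them all, so it is totally symmetric. Thus it factors through an equivariant map on $P_{a+b+1}$, which sends $\xi^{a+b+1}$ to $\{m,m'\}$.
\end{proof}

The freedom to move $e$ gives linear relations between the components of the Ricci tensor. We write $Z\cdot h$ for the natural action of $Z\in\gl(\g)$ on $S^2\g$.

\begin{lemma}\label{move}
If $h$ is adapted and $[Z,N]=\ad v$ for some $v\in\g$, then $\langle\ric,Z\cdot h\rangle=0$.
\end{lemma}
\begin{proof}
Take $\phi_t$ as in \eqref{conj}. Then $Z-\dot\phi_0$ commutes with $N$. Replacing $\phi_t$ by $\phi_t\exp t(Z-\dot\phi_0)$, we may assume $\dot\phi_0=Z$. The metric $\phi_t\cdot h$ is adapted to the grading defined by the triple $\phi_t(N,H,F)\phi_t^{-1}$, which belongs to the generic element $e+tv$. By Lemma~\ref{positive} and \eqref{order}, $s(\phi_t\cdot h)=0$ for all small $t$. Now apply \eqref{ds}.
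\end{proof}

Consider the family of brackets
\[\mu^t=e^*\wedge N+\sum_{j\geq1}t^{j-1}\mu_j|_{\n\times\n},\qquad\text{so that}\quad\mu^0=e^*\wedge N+\mu_1 .\]
For $t\neq0$ we have $\mu^t=\psi^{-1}\mu(\psi\,\cdot,\psi\,\cdot)$, where $\psi$ acts as $t^{-k-1}$ on $\n\cap\g_k$ and as $t^{-2}$ on $e$. So $\mu^t$ is isomorphic to $\mu$, and has $e$ as a generic element with the same $N$. Thus \eqref{tangent} and \eqref{conseq} hold for $\mu^t$, and by continuity also for $\mu^0$.

For $v\in\n$ we can therefore choose $Z^t_v\in\gl(\n)$, linear in $v$ and polynomial in $t$, such that $[Z_v^t,N]=\mu^t(v,\cdot)$ on $\n$. Setting $Z^t_ve=v$ makes this identity true on all of $\g$.

\begin{theorem}\label{criterion}
Let $\mathcal H$ be a manifold of adapted metrics and $h_0\in\mathcal H$. Suppose that
\begin{enumerate}
\item[(R1)] $\ric_{\mu^t}(h)$ has order $\geq4$ for all $t$ and all $h\in\mathcal H$;
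\item[(R2)] the map $h\mapsto\ric_{\mu^0}(h)|_{\n\times\n}$, from $\mathcal H$ to the symmetric forms of order $\geq4$ on $\n$, vanishes at $h_0$ and has surjective differential there;
\item[(R3)] $v\mapsto Z^0_v\,h_0(e^*)$ is a linear automorphism of $\n$.
\end{enumerate}
Then $\g$ admits a Ricci-flat metric.
\end{theorem}
\begin{proof}
By (R1), (R2) and the implicit function theorem, there are $t\neq0$ and $h\in\mathcal H$, arbitrarily close to $0$ and $h_0$, such that $\ric=\ric_{\mu^t}(h)$ vanishes on $\n\times\n$. Hence $\ric=e^*\odot\alpha$ for some $\alpha\in\g^*$, and $\alpha(e)=0$ by (R1). Since $e^*\circ Z^t_v=0$, Lemma~\ref{move} applied to $\mu^t$ gives
\[0=\langle e^*\odot\alpha,Z^t_v\cdot h\rangle=2\alpha\bigl(Z^t_v\,h(e^*)\bigr),\qquad v\in\n .\]
By (R3) and continuity, the vectors $Z^t_v\,h(e^*)$ span $\n$. So $\alpha=0$, and $h$ is Ricci-flat for $\mu^t\cong\mu$.
\end{proof}

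\section{Metrics from generic elements}
In this section we apply Theorem~\ref{criterion}, first with $M$ abelian and then in two situations where it is nearly so. For any metric and any $x,y\in\n$, formula \eqref{ric} gives
\begin{equation}\label{model}
2\ric_{e^*\wedge N}(x,y)=h(e^*,e^*)\,g([N,N^*]x,y)-g(Nh(e^*),x)\,g(Nh(e^*),y).
\end{equation}

On a sum of blocks we call \emph{standard} the metric $k_0$ which makes the blocks orthogonal, and equals $\sum_i b_i\otimes b_{d+1-i}$ on a block with basis $b_i=N^{i-1}b_1$, $1\leq i\leq d$. It has weight zero and makes $N$ self-adjoint. The adapted metrics near $k_0$ are the $k=(1+S)k_0$, with $S$ small, self-adjoint for $k_0$ and of order $\geq0$. If $A^\dagger$ denotes the adjoint for $k_0$, the adjoint for $k$ is
\begin{equation}\label{adjoint}
A^*=(1+S)A^\dagger(1+S)^{-1}=A^\dagger-[A^\dagger,S]+O(S^2).
\end{equation}

\begin{proof}[Proof of Theorem B]
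Both (i) and (ii) imply that $M$ is abelian. In case (ii), this is because a nonzero bracket of two homogeneous basis elements requires three distinct blocks of sizes $i$, $j$, $i+j$.

If $M$ is abelian, then $\mu_1=0$ by Lemma~\ref{mu1}. Let $\mathcal H$ consist of the metrics $e^2+k$, with $k$ adapted on $\n$, and let $h_0=e^2+k_0$. Every $\mu^t$ has order $\geq2$, so (R1) follows from \eqref{order}. By \eqref{model}, the map in (R2) is $\frac12g([N,N^*]\cdot,\cdot)$. It vanishes at $h_0$, and by \eqref{adjoint} its differential is identified with $S\mapsto-\frac12[N,[N,S]]$. Now $(\ad N)^2$ maps endomorphisms of order $\geq0$ onto those of order $\geq4$, and commutes with $\dagger$. This proves (R2). The map in (R3) is the identity.
\end{proof}

\begin{example}
A filiform Lie algebra has an element with Jordan blocks of sizes $n-1$ and $1$ (see \cite{Ver}), so (ii) holds. Thus every filiform Lie algebra has a Ricci-flat metric, including those which are shown in \cite{Conti} to have no filtration of the kind used there. Condition (ii) also holds whenever all the blocks have odd size.
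\end{example}
\begin{example}
Let $\g$ be the nilradical of a Borel subalgebra of a split real semisimple Lie algebra. The principal nilpotent elements are open and dense in $\g$, and have abelian centralizer \cite{Kos}. By (i), $\g$ has a Ricci-flat metric, whatever the root system.
\end{example}

In the next statement, the \emph{components} of a vector-valued two-form are its compositions with linear forms, and a subspace is \emph{isotropic} if the induced scalar product vanishes on it.

\begin{proposition}\label{isotropic}
Suppose that all blocks have size $\leq3$ and $\{M^1,M^2\}=0$. If $M^1$ has a metric $h_1$ for which the components of $\mu\colon\Lambda^2M^1\to\g$ form an isotropic subspace, then $\g$ admits a Ricci-flat metric.
\end{proposition}
\begin{proof}
Let $\m$ be the sum of the blocks of size two and three, and let $\mathcal H$ consist of the metrics $e^2+h_1+k$, with $k$ adapted on $\m$. By Lemma~\ref{mu1}, $\mu_1$ is a two-form on $M^1$ with values in $\g_1$.

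Write $\mu^t=\mu_1+\nu$ in \eqref{ric}. The terms of the first sum which involve $\mu_1$ vanish by hypothesis. Those of the second sum have the form $g(\mu_1(x,a),\mu^t(y,b))$ with $a,b\in M^1$. They vanish because $\mu^t(y,b)\in\im N\subset\g_{\geq0}$ by \eqref{conseq}, and $\g_{\geq0}$ is orthogonal to $\g_1$.

Hence $\ric_{\mu^t}=\ric_\nu$. Since $\nu$ has order $\geq2$, (R1) holds. Forms of order $\geq4$ are supported on $\g_{-2}\subset\m$, so (R2) and (R3) follow as in the proof of Theorem B.
\end{proof}

When $M$ is almost abelian, we can remove the effect of $\mu_1$ by pairing the exceptional direction with $e$.

\begin{proposition}\label{almost}
Suppose that $M=\R w\oplus M'$, where $w\in M^1$ and $M'$ is a graded abelian ideal. Assume that either
\begin{enumerate}
\item[(a)] all blocks have size $\leq3$; or
\item[(b)] all blocks have size $\leq5$, and $\{M,M\}$ is one-dimensional, of degree $\leq4$.
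\end{enumerate}
Then $\g$ admits a Ricci-flat metric.
\end{proposition}
\begin{proof}
Let $\m$ be the submodule generated by $M'$, and let $w^*$ be the linear form that vanishes on $e$ and $\m$ and has $w^*(w)=1$. By Lemma~\ref{mu1}, $\mu_1=w^*\wedge X$, where $X=\mu_1(w,\cdot)$ has weight one and commutes with $N$.

Choose a homogeneous Jordan basis of $M'$ for $\{w,\cdot\}$. Then $X$ either kills a block or embeds it in a block of the next size. Let $L$ be the sum of the blocks that belong to Jordan chains of length at least two, and $K$ the sum of the others. So $\m=L\oplus K$, $XL\subset L$ and $XK=0$. The blocks of $L$ have size $\leq4$.

Let $k_0$ be the standard metric of $\m$, and fix $\lambda\neq0$. Let $\mathcal H$ consist of the metrics
\[h=\lambda e^2+e\odot w'+(1+S)k_0,\qquad w'=w+q .\]
Here $q\in K\cap\g_{\geq0}$, and $S\in\End\m$ is small, self-adjoint for $k_0$ and of order $\geq0$, with weight zero part vanishing on $L$. The metric $h_0$ is given by $q=0$, $S=0$. Note that $h(w^*)=e$ and $h(e^*)=\lambda e+w'$. The map in (R3) is $v\mapsto\lambda v+Z^0_vw$, so (R3) holds for all but finitely many $\lambda$.

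\emph{Condition (R1).} Write $\mu^t=\mu_1+\nu$, so that $\nu$ has order $\geq2$ and $\nu(e,\cdot)=N$. The terms of \eqref{ric} which are quadratic in $\mu_1$ vanish, because $h(w^*,w^*)=0$, $Xe=0$, and $\tr X^*X=0$ by weight. Using $h(w^*)=e$ in the mixed terms, we find
\begin{equation}\label{mixed}
2\ric_{\mu^t}(x,y)=2\ric_\nu(x,y)+g\bigl(([N,X^*]+[X,N^*])x,y\bigr)-w^*(x)\tau(y)-w^*(y)\tau(x),
\end{equation}
where $\tau(y)=\tr(X^*\circ\nu(y,\cdot))$.

For the weight zero part of $h$, the $N$-invariant splitting $\g=L\oplus(\Span{e,w}\oplus K)$ is orthogonal, $N$ is self-adjoint on $L$, and $X$ vanishes on the second summand. Hence the weight one part of $X^*$ commutes with $N$. It follows that $[N,X^*]$ and its adjoint $[X,N^*]$ have order $\geq4$.

For $y\in\g_j$, by \eqref{tangent} we can write $\nu(y,\cdot)=[Z,N]$ with $Z$ of order $\geq j$. Then $\tau(y)=\tr([N,X^*]Z)$, which vanishes for $j>-4$. So every term of \eqref{mixed} has order $\geq4$.

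\emph{Condition (R2).} For $t=0$ and $y\in\n$ we have $\tau(y)=-g(Xh(e^*),Ny)=0$. By \eqref{model} and \eqref{mixed}, on $\n\times\n$ we get
\[2\ric_{\mu^0}(x,y)=g(Rx,y)-g(Nq,x)g(Nq,y),\qquad R=[N,X^*]+[X,N^*]+\lambda[N,N^*].\]
This vanishes at $h_0$.

First take $S=0$ and $y\in\m$. Since $N^*w'=X^*w'=Xw'=0$ and $K\perp L$, we have
\[g(Rw',y)=-g(Nq,Xy)-\lambda g(Nq,Ny)=-\lambda g(N^2q,y).\]
So this is the derivative of $2\ric(w,y)$ in the direction $q$. A linear form of order $\geq4$ on $\m$ vanishes on $L$, and is therefore of this type. Thus varying $q$ accounts for the components $\ric(w,\cdot)$.

Now take $q=0$. Then $\ric(w,\cdot)$ vanishes on $\n$, and $R$ is an endomorphism of $\m$. By \eqref{adjoint} and $[N,X]=0$, its derivative in the direction $S$ is $-\Lambda_\lambda S$, where
\[\Lambda_\lambda S=[N,[Y+\lambda N,S]],\qquad Y=X+X^\dagger .\]
The operator $\Lambda_\lambda$ commutes with $\dagger$, and preserves each of $\End K$, $\End L$, $\Hom(K,L)$ and $\Hom(L,K)$. On $\End K$ it equals $\lambda(\ad N)^2$, which maps order $\geq0$ onto order $\geq4$.

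We claim that on $\Hom(\m,L)$ the operator $\Lambda_0$ maps order $\geq1$ onto order $\geq4$. Granting this, the same is true of $\Lambda_\lambda$ for small $\lambda$, and it is true on $\Hom(L,K)$ by taking adjoints. So (R2) holds for small $\lambda\neq0$, and Theorem~\ref{criterion} applies.

In case (a), the target is spanned by the maps $\alpha\otimes b$, where $\alpha\in\g_{-2}^*$ and $b$ is the highest vector of a block of size three in $L$. We have $b=XNu$, where $u$ is the lowest vector of a block of size two in $L$. The map $S=\alpha\otimes u$ has weight one and satisfies $SN=SY=0$. Hence $\Lambda_0S=\alpha\otimes NYu=\alpha\otimes b$, because $X^\dagger u$ lies in a block of size one.

In case (b), $L$ consists of two blocks of sizes $d$ and $d+1$, so it has the weights $-d,\dots,d$, each with multiplicity one. As $X$ embeds the first block in the second, $X^\dagger$ maps the second onto the first. So $Y$ maps each weight space of $L$ onto the next one. Therefore on $\End L$ the operator $\ad Y$ maps weight $j$ onto weight $j+1$ for $j\geq0$, and composing with $\ad N$ proves the claim there.

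On $\Hom(K,L)$ we have $\Lambda_0S=Y\circ[N,S]$, and $[N,S]$ is an arbitrary map of order $\geq3$. The weights of $K$ are $\geq-4$, so a map of order $\geq4$ takes values in $L\cap\g_{\geq0}\subset YL$. This proves the claim.
\end{proof}

\section{Metrics from isotropic ideals}
In this section we treat the cases which escape the previous construction. We begin with two-step Lie algebras.

\begin{lemma}\label{pencil}
Any two elements of $\Lambda^2(\R^4)^*$ span an isotropic subspace for some metric on $\R^4$.
\end{lemma}
\begin{proof}
By the well-known normal forms for pencils of two-forms on $\R^4$ (see e.g. \cite{Sal}), in a suitable basis the two elements lie in one of
\[\Span{e^{12},e^{14}},\quad\Span{e^{12},e^{34}},\quad\Span{e^{12},e^{13}+e^{24}},\quad\Span{e^{12}+e^{34},e^{13}+e^{42}}.\]
The first three are isotropic for $h=e_1\odot e_3+e_2^2+e_4^2$, and the last for $h=e_1^2+e_2^2+e_3^2-e_4^2$.
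\end{proof}

\begin{proposition}\label{twostep}
Let $\g$ be two-step nilpotent, with $p=\dim\g'$ and $n\geq3p+1$. If $[e,\g]=\g'$ for some $e\in\g$, then $\g$ admits a Ricci-flat metric.
\end{proposition}
\begin{proof}
Take a basis $z_1,\dots,z_p$ of $\g'$ and elements $u_i$ with $[e,u_i]=z_i$. Complete $e,z_1,\dots,z_p$ to a basis of $\ker\ad e$ by elements $w_1,\dots,w_m$; then $m=n-2p-1\geq p$.

Given $\epsilon>0$ and a symmetric $p\times p$ matrix $T$, set $w_i'=w_i+\epsilon\sum_jT_{ij}u_j$ for $i\leq p$, and $w_i'=w_i$ otherwise. Consider
\[h=\sum_i u_i\odot z_i+\sum_i(w_i')^2-\epsilon^{-2}e^2 .\]
Since $\g'$ is isotropic, the second sum in \eqref{ric} vanishes. Since $\g'$ is central, the first sum vanishes if
\[\sum_{i<j}[w'_i,w'_j]^2=\epsilon^{-2}\sum_i[e,w_i']^2\quad\text{in }S^2\g' .\]
In the basis $\{z_i\}$ this reads $G(\epsilon T)=T^2$, where $G$ is a continuous function with values in the positive semidefinite matrices. Fix $r>\|G(0)^{1/2}\|$. For small $\epsilon$, the map $T\mapsto G(\epsilon T)^{1/2}$ sends the closed ball of radius $r$ to itself. By Brouwer's theorem it has a fixed point.
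\end{proof}

The next lemma is a variant of the filtration argument of \cite{Conti}, in which the metric on a middle quotient is left free. We write $C(I)$ for the centralizer of $I$.

\begin{lemma}\label{chain}
Let $I_1\subset\dots\subset I_r=I\subset J$ be ideals of $\g$ such that
\[\dim I_j=j,\quad\operatorname{codim}C(I_j)\leq j-1,\quad\operatorname{codim}J=r,\quad[I,J]=0,\quad[J,J]\subset I .\]
Suppose that $J/I$ has a metric for which the components of the bracket $\Lambda^2(J/I)\to I$ form an isotropic subspace, and so do the endomorphisms of $J/I$ induced by $\ad\g$. Then $\g$ admits a Ricci-flat metric.
\end{lemma}
\begin{proof}
By descending induction we find ideals $J=J_r\subset\dots\subset J_0=\g$ with $\operatorname{codim}J_j=j$ and $J_{j-1}\subset C(I_j)$. Indeed, at each step $C(I_j)$ is an ideal which strictly contains $J_j$.

Choose $u_j\in J_{j-1}\setminus J_j$, $z_j\in I_j\setminus I_{j-1}$, and a complement $\lie c$ of $I$ in $J$, with the given metric $h_{\lie c}$. Let $h=\sum u_j\odot z_j+h_{\lie c}$; then $I_j^\perp=J_j$.

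We have $[I,J]=0$, and $[u_i,z_j]=0$ for $i\geq j$. So in the first sum of \eqref{ric} only pairs of elements of $\lie c$ contribute. In the second sum, $[\g,u_j]\subset J_j$ is orthogonal to $[\g,z_j]\subset I_j$, so again only $\lie c$ contributes. Both contributions vanish by hypothesis.
\end{proof}

We return to the notation of Section 1, and define the \emph{type} of $\g$ as the list of the sizes of the blocks of $\n$. It is a partition of $n-1$. We will repeatedly use that $\g'$ commutes with the second term of the upper central series, and that every $\ad v$ is nilpotent.

\begin{proposition}\label{32211}
If $\g$ has type $32211$ and the bracket $M^1\times M^2\to M^3$ is a nondegenerate pairing, then $\g$ admits a Ricci-flat metric.
\end{proposition}
\begin{proof}
Choose blocks with Jordan bases $(x_1,x_2,x_3)$, $(u_i,z_i)$ and $(w_i)$, $i=1,2$, such that $[w_i,z_j]=\delta_{ij}x_3$. By Lemma~\ref{mu1}, $\mu_1(x_k,\cdot)=0$. Counting weights, we obtain three facts:
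\begin{itemize}
\item $[\g,x_3]\subset\R x_3$, so $x_3$ is central;
\item $\lie a=\im N=\Span{x_2,z_1,z_2,x_3}$ is abelian;
\item $[w_i,\lie a]\subset\R x_3$.
\end{itemize}
Moreover $[w_i,\g]\subset\lie a$ by \eqref{conseq}. The Jacobi identity then gives $[w_i,[\g,\lie a]]=0$.

Now $[\g,z_j]$ lies in $\g_{\geq1}=\Span{z_1,z_2,x_3}$ and commutes with $w_1,w_2$, so it lies in $\R x_3$. In particular $\g'$ commutes with $z_1,z_2$. Next, $[\g,x_2]$ lies in $\n\cap\g_{\geq0}=\lie a\oplus M^1$ and commutes with the $z_j$, so it lies in $\lie a$. It has no component along $x_2$ by nilpotency, and it commutes with the $w_i$. We conclude that $[\g,\lie a]=\R x_3$.

The bracket pairs $E=\Span{e,w_1,w_2}$ nondegenerately with $\lie a/\R x_3$. So $\g=E\oplus C(\lie a)$, and $\dim C(\lie a)=7$. Since $[E,\g]\subset\lie a$, the Jacobi identity shows that $[C(\lie a),C(\lie a)]$ commutes with $E$. It is therefore contained in $C(\lie a)\cap\ker N=\Span{z_1,z_2,x_3}$, and then in $\R x_3$. Hence $\g'=\lie a$, and the bracket defines a single two-form on the three-dimensional space $C(\lie a)/\lie a$.

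Let $J/\lie a$ be a plane on which this form vanishes. Let $I_1=\R x_3\subset\dots\subset I_4=\lie a$ be any flag. Since $[\g,I_j]\subset I_1$, the $I_j$ are ideals and $\operatorname{codim}C(I_j)\leq j-1$. As $J$ is abelian and $\g$ acts trivially on $J/\lie a$, Lemma~\ref{chain} applies.
\end{proof}

\begin{proposition}\label{422}
If $\g$ has type $422$ or $4221$ and $M$ is not abelian, then $\g$ admits a Ricci-flat metric.
\end{proposition}
\begin{proof}
The only possible bracket in $M$ is $\Lambda^2M^2\to M^4$. Choose blocks $(y_1,y_2,y_3,y_4)$ and $(u_i,z_i)$, $i=1,2$, with $[z_1,z_2]=y_4$. By Lemma~\ref{mu1}, $\mu_1$ only involves the two blocks of size two as arguments, and
\[\mu_1(u_1,z_2)=-\mu_1(u_2,z_1)=y_3,\qquad\mu_1(u_i,z_i)=0 .\]
Set $\lie p=\g_{\geq1}=\Span{z_1,z_2,y_3,y_4}$ and $\lie b=\Span{y_3,y_4}$, and note that $\lie p=\im N\cap\g_{\geq0}$.

\emph{Step 1: $[\g,\lie p]\subset\lie b$.} By weight, $[\g,y_4]\subset\R y_4$, so $y_4$ is central. Also $[\g_{\geq-1},\lie p]\subset\lie b$ and $[y_1,\lie p]\subset\g_{\geq0}$. Moreover $[y_1,\lie p]\subset\im N$, by \eqref{conseq} and $[y_1,y_3]=N[y_1,y_2]$. So $\lie p$ is an ideal. Its center $\lie b$ is then an ideal too, whence $[\g,y_3]\subset\R y_4$ and $[\g',\lie b]=0$.

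Let $D_{ij}$ be the coefficient of $z_i$ in $[y_1,z_j]$, and $D'_{ij}$ that of $u_i$ in $[y_1,u_j]$. We must show that $D=0$. Applying \eqref{conseq} with $Q$ sending $(u_i,z_i)$ to $(u_j,z_j)$ and the other blocks and $e$ to zero gives $D+D'=0$. The element
\[[y_2,u_j]=N[y_1,u_j]-[y_1,z_j]\]
lies in $\im N\cap\g_{\geq0}=\lie p$, and its coefficient along $z_i$ is $D'_{ij}-D_{ij}=-2D_{ij}$. It commutes with each $z_k$ by the Jacobi identity, because $[y_2,z_k]\in\R y_4$, $[u_j,z_k]\in\lie b$ and $y_2\in\g'$. So it lies in $\lie b$, and $D=0$.

\emph{Step 2: the ideal $\lie k=C(\lie p)$.} By Step 1, $\g$ acts on $\lie p$ by maps that send the $z_i$ into $\lie b$, $y_3$ into $\R y_4$, and $y_4$ to zero. These maps form a space of dimension five, and the actions of $e,u_1,u_2,z_1,z_2$ are a basis of it. So
\[\g=\Span{e,u_1,u_2,z_1,z_2}\oplus\lie k,\]
and both summands are $N$-invariant.

We will no longer use the grading. We can choose a Jordan basis $y_1,y_2,y_3,y_4,w$ of $\lie k$ with the same $y_3,y_4$ as before, where $Nw=0$, and $w=0$ if $n=9$. Adding multiples of $e$ to the $u_i$, we may also assume $[u_i,\lie b]=0$. Then $c=[u_1,u_2]$ centralizes $\lie p$, and $N^2c=2y_4$. So $c\equiv2y_2$ modulo $\lie b+\R w$.

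On $\lie k$, the operator $\ad u_i$ commutes with $N$ and kills $N^2\lie k=\lie b$. Using nilpotency for the last inclusion, we deduce
\[[u_i,y_1]\in\lie b+\R w,\qquad[u_i,y_2]\in\R y_4,\qquad[u_i,w]\in\R y_4 .\]
Hence $[c,w]=0$ and $[c,y_1]\in\R y_4$, with $[c,y_1]=0$ if $n=9$. The first relation gives $N[y_1,w]=[y_2,w]=0$, so $[y_1,w]\in\R y_4$ by nilpotency. The second then gives $[y_1,y_2]\in\R y_4$.

Thus $\lie k$ is abelian if $n=9$. If $n=10$, its bracket is a single two-form on the three-dimensional space $\lie k/\lie b$. In both cases the center of $\lie k$, which is an ideal of $\g$, strictly contains $\lie b$.

\emph{Step 3: the chain.} Let $I_1=\R y_4$ and $I_2=\lie b$, and let $I=I_3=\lie b+\R\kappa$ be an ideal of $\g$ contained in the center of $\lie k$. The ideal $J=\lie k+\lie p$ has codimension three and centralizes $I$. Since $[\g,\kappa]\subset\lie b$, we have $N[u_i,\kappa]=[u_i,N\kappa]=0$, so $[u_i,\kappa]\in\R y_4$. Hence a nonzero combination of $u_1,u_2$ also centralizes $I$, and $\operatorname{codim}C(I_3)\leq2$. Clearly $\operatorname{codim}C(I_2)=1$ and $[J,J]\subset I$.

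Take a basis $k_1,k_2$ of $\lie k/I$ with $k_2$ annihilated by $\g$; if $n=9$, omit $k_2$. Then $z_1,z_2,k_1,k_2$ is a basis of $J/I$. The components of the bracket lie in $\Span{z^1\wedge z^2,k^1\wedge k^2}$, and $\g$ acts by multiples of $k^1\otimes k_2$. Both spaces are isotropic for $z_1\odot k_1+z_2^2+k_2^2$, so Lemma~\ref{chain} applies.
\end{proof}

\section{Proof of Theorem A}
Let $\g$ be nilpotent of dimension $n\leq10$, and set $m_d=\dim M^d$, so that $\sum d\,m_d\leq9$. By Theorem B we may assume that $M$ is not abelian.

Suppose first that all blocks have size $\leq2$. Then $(\ad x)^2=0$ for generic $x$, hence for all $x$. So $[x,[y,z]]$ is alternating, and it vanishes by the Jacobi identity; that is, $\g$ is two-step. If the bracket vanishes on a hyperplane of $M^1$, Proposition~\ref{almost}(a) applies. We may therefore assume $m_1\geq3$, so that $m_2\leq3\leq m_1$.

If $\im N=\g'$, then $n=1+m_1+2m_2\geq3m_2+1$, and Proposition~\ref{twostep} applies. Otherwise, $\g'\subset M^1\oplus M^2$ strictly contains $\im N=M^2$, so $M^1$ contains a central element $\zeta\neq0$. Moreover $\g'=\im N+[\g_{-1},\g_{-1}]$ by \eqref{conseq}, so $m_2\geq2$. If $m_1=3$, the bracket vanishes on any plane of $M^1$ through $\zeta$, a case already covered.

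There remain the cases $m_2=2$ and $m_1=4$ or $5$. The bracket $\Lambda^2M^1\to M^2$ is then given by two forms. We apply Lemma~\ref{pencil} to $M^1$ if $m_1=4$, and to a complement of $\zeta$, declared orthogonal to $\zeta$, if $m_1=5$. Proposition~\ref{isotropic} then gives the metric.

Now suppose that some block has size $\geq3$. Since $M$ is not abelian, the type contains three parts $i,j,i+j$. Their sum is at most $9$, so they are $112$, $123$, $134$ or $224$. Adding further parts in all possible ways leaves fourteen types, which we group as follows.

\emph{Types $321$, $3221$, $3321$.} Here $m_1=1$ and $M^2\oplus M^3$ is abelian, so Proposition~\ref{almost}(a) applies.

\emph{Types $3211$, $32111$, $321111$.} Here $m_2=m_3=1$. The brackets $\Lambda^2M^1\to M^2$ and $M^1\times M^2\to M^3$ are given by a two-form $\omega$ and a one-form $\ell$ on $M^1$, and the Jacobi identity in $M$ reads $\ell\wedge\omega=0$.
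\begin{itemize}
\item If $\ell\neq0$, then $\ker\ell\oplus M^2\oplus M^3$ is abelian, and Proposition~\ref{almost}(a) applies.
\item If $\ell=0$ and $m_1\leq3$, then $\omega$ vanishes on a hyperplane, and Proposition~\ref{almost}(a) applies again.
\item If $\ell=0$ and $m_1=4$, then $[M^1,M^1]$ lies in the two-dimensional space $\g_{\geq1}$. We conclude by Lemma~\ref{pencil} and Proposition~\ref{isotropic}.
\end{itemize}

\emph{Type $32211$.} If $\{w_2,M^2\}=0$ for some nonzero $w_2\in M^1$, then $\R w_2\oplus M^2\oplus M^3$ is abelian, and Proposition~\ref{almost}(a) applies. Otherwise Proposition~\ref{32211} applies.

\emph{Types $4211$, $42111$, $5211$.} The only bracket in $M$ is a two-form on $M^1$, with values in the line $M^2$. Since $m_1\leq3$, it vanishes on a hyperplane, and Proposition~\ref{almost}(b) applies.

\emph{Types $431$, $4311$.} The only bracket in $M$ is $M^1\times M^3\to M^4$. It is given by a one-form $\ell$ on $M^1$, and Proposition~\ref{almost}(b) applies with $M'=\ker\ell\oplus M^3\oplus M^4$.

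\emph{Types $422$, $4221$.} These are covered by Proposition~\ref{422}.

This completes the proof of Theorem A.\qed

\end{document}
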